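# A short proof that generic meet-tree expansions have simple automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Riahi and Rodríguez Fanlo proved that the Rado meet-tree has a simple automorphism group, as does the generic (branched) meet-tree expansion of any non-unary structure with a free weak independence relation. We give a short, self-contained proof of the full theorem, with a bound of 32 conjugates. The key observation is that an automorphism without finite orbits already moves the tree maximally, up to inversion.

## 1. Introduction

A *meet-tree* is a partial order in which the elements below any element form a chain, and any two elements $x,y$ have a greatest lower bound $x\wedge y$. An *interval* is a set $(s,t)=\{x:s<x<t\}$ with $s<t$.

Let $M$ be a countably infinite homogeneous structure with strong amalgamation, in a finite relational language $L$. Its *generic meet-tree expansion* is the Fraïssé limit of the finite meet-trees carrying an $L$-structure that embeds in $M$. If $M$ is the Rado graph, this is the *Rado meet-tree*. The *generic branched meet-tree expansion* is defined in the same way, except that the finite trees also carry a downward closed chain $\Gamma$ and the projection $x\mapsto\max\{y\in\Gamma:y\le x\}$. In the limit, $\Gamma$ is a branch.

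We call $M$ *unary* if the type of a tuple of distinct points is determined by the types of its entries. Free weak independence relations are recalled in §2. Every free amalgamation limit has one, and so does the random tournament.

**Theorem.** *Suppose $M$ has a free weak independence relation. Let $\Omega$ be its generic meet-tree expansion or its generic branched meet-tree expansion, and let $G=\operatorname{Aut}(\Omega)$.*

**(A)** *If $\alpha\in G$ fixes no interval pointwise, then every element of $G$ is a product of 32 conjugates of $\alpha$ and $\alpha^{-1}$.*

**(B)** *If $M$ is not unary, then no $\alpha\ne1$ fixes an interval pointwise. Hence $G$ is simple.*

**Previous work.** Apart from the bound, this is the main result of Kaplan, Riahi and Rodríguez Fanlo [KRR, Theorem 5.11, Corollaries 5.9 and 5.14]. Their 48-page paper contains the only proof I know of; see [BSWY] for a recent account of the area.

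That proof divides automorphisms into those preserving a branch and "fans" at a point, and develops an independence relation for each case. A series of back-and-forth constructions then produces infinite fans and automorphisms that increase along a whole semibranch. Further constructions produce maximally moving automorphisms. Finally, Li's theorem [Li1] is applied to branch and point stabilisers, and the cases are recombined.

**What is new.** Lemma 5 shows that the absence of finite orbits is all the dynamical information needed. One easy commutator achieves this (Lemma 4). We therefore need no fans, no monotone automorphisms and no reduction to stabilisers, and we treat the branched and unbranched groups together. We also describe independence in a tree by a single inclusion, which makes its axioms quick to verify.

**Credit.** The relation $\perp^T$ below is the cone-independence of [KRR] with its sides exchanged, and the proof of (B) follows their idea. Commutators were used to remove short cycles in [MT]. Lemma 6 is a variant of the uses of freeness in [TZ, Li2, KRR]. Section 5 is the Baire category method of Lascar [La], Macpherson–Tent [MT], Tent–Ziegler [TZ] and Li [Li1], in a shortened form that needs only non-empty bases.

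No result of these papers is assumed. Besides basic Fraïssé theory and the Baire category theorem, we use two textbook facts stated in §5.

## 2. Conventions

Tuples are finite, and juxtaposition denotes union or concatenation. We write $x\equiv_Cx'$ if an automorphism fixing $C$ pointwise maps $x$ to $x'$. Consider the following properties of a ternary relation on the finite subsets of a structure.

- **(Inv)** It is invariant under automorphisms.
- **(Mon)** If $A\perp_CB$, $A'\subseteq AC$ and $B'\subseteq BC$, then $A'\perp_CB'$.
- **(Tr)** If $A\perp_CD$ and $A\perp_{CD}B$, then $A\perp_CBD$. If $D\perp_CB$ and $A\perp_{CD}B$, then $AD\perp_CB$.
- **(Ex)** For all $x,B,C$ there is $x'\equiv_Cx$ with $x'\perp_CB$.
- **(St)** If $x\perp_Cy$, $x'\perp_Cy'$, $x\equiv_Cx'$ and $y\equiv_Cy'$, then $xy\equiv_Cx'y'$.

A free weak independence relation $\perp^M$ on $M$ has these five properties and the following one. We use nothing else about it.

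- **(Fr)** If $A\perp^M_CB$, then $A\cap B\subseteq C$, and $A\perp^M_DB$ whenever $C\cap AB\subseteq D\subseteq C$.

The *reverse* of a relation is obtained by exchanging its two sides. Given (Inv), each property passes to the reverse. We use (Inv) and (Mon) without comment.

In the branched case we encode $\Gamma$ by adjoining a maximal element $\infty$ with $\Gamma=\{x:x<\infty\}$. The projection is then $x\mapsto x\wedge\infty$. The element $\infty$ is fixed by $G$, is not called a point, and is ignored in statements about $L$.

A set is *closed* if it is finite, is closed under $\wedge$, contains a point and, in the branched case, contains $\infty$. We write $\langle X\rangle$ for the closed set generated by $X$. We can pass from a closed set to a larger one through closed sets, one point at a time, by adding lower points first.

Isomorphisms between closed sets extend to elements of $G$. The $L$-reduct of $\Omega$ has the extension property of $M$: use strong amalgamation and attach the new points as leaves. We identify this reduct with $M$, and write $\equiv^M$ for equivalence in it. Strong amalgamation and the extension property of $\Omega$ also give:

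> **(E)** Let $B$ be closed, $D\subseteq B$, and $x$ a tuple of $n$ distinct points outside $D$. Every meet-tree extending $B$ by $n$ enumerated new elements, with $\infty$ still maximal, is realised over $B$ by some $x'\equiv^M_Dx$.

In particular, $\Omega$ is dense and has no least point, and $\Gamma$ has no greatest point. Inserting the new elements immediately below the top of an interval gives:

> **(D)** If a tuple $x$ is disjoint from a finite set $D$, then every interval contains a tuple $x'\equiv^M_Dx$.

We need one more observation.

> **(O)** If $\alpha\in G$ moves $b$, then it moves every point of some interval $(s,b)$.

Indeed, after inverting $\alpha$ if necessary, $s=b\wedge\alpha b$ is smaller than $b$. A fixed point below $b$ is also below $\alpha b$, so it is at most $s$.

Write $G_D$ for the pointwise stabiliser of $D$, and $f^k=k^{-1}fk$. To *move $x$ over $D$* is to replace it by some $x'\equiv_Dx$. To *conjugate $f$ over $D$* is to replace it by $f^k$ with $k\in G_D$. If $x\subseteq D$, conjugating over $D$ lets us move $fx$, or $f^{-1}x$, arbitrarily over $D$. If also $fx\subseteq D$, it leaves $fx$ unchanged.

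## 3. Independence in the tree

For closed $C$, define the *projection* of $x$ and its *upper* and *lower anchors* by
$$p_C(x)=\max_{c\in C}(x\wedge c),\qquad u_C(x)=\min\{c\in C:c\ge p_C(x)\},\qquad \ell_C(x)=\max\{c\in C:c\le p_C(x)\}.$$
Put $\ell_C(x)=-\infty$ if the last set is empty. That set is also $\{c\in C:c\le x\}$. Thus $p_C(x)$ is the place where $x$ leaves the subtree spanned by $C$, and the anchors are the nearest elements of $C$ above and below that place. All three maps fix $C$ pointwise.

**Lemma 1.** *Let $C\subseteq B$ be closed.*

1. *Let $u=u_C(x)$ and $c\in C$. If $c\ge u$, then $x\wedge c=x\wedge u=p_C(x)$. Otherwise $x\wedge c=u\wedge c$.*
2. *$u_C\circ u_B=u_C$.*
3. *$p_C(\langle CX\rangle\setminus C)\subseteq p_C(X)$.*

*Proof.* (1) Put $p=p_C(x)$. Since $x\wedge c\le p\le x$, we have $x\wedge c=p\wedge c$. This equals $p$ if $c\ge u$. Otherwise $u\wedge c<p$ by minimality of $u$, so $p\wedge c=u\wedge c$.

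(2) Put $b=u_B(x)$. If no element of $C$ is $\ge b$, then $p_C(x)=p_C(b)$ by (1). Otherwise $p_C(x)=p_B(x)$ and $p_C(b)=b$, and these have the same upper bounds in $B$.

(3) It suffices to show that if $z=x\wedge y\notin C$, then one of $x,y$ lies outside $C$ and has the same projection as $z$. Write $p_C(x)=x\wedge c$ and $p_C(y)=y\wedge d$ with $c,d\in C$. If both exceed $p_C(z)$, then both exceed $z$, which forces $z=c\wedge d\in C$. So, say, $p_C(x)=p_C(z)$. Then $x\notin C$, as otherwise $x=p_C(z)\le z\le x$. ∎

For finite sets $X,Y,C$, where $C$ contains a point, define
$$X\perp^T_CY\iff u_{\langle CY\rangle}(\langle CX\rangle)\subseteq\langle C\rangle,$$
$$X\perp_CY\iff X\perp^T_CY\ \text{ and }\ \langle CX\rangle\perp^M_{\langle C\rangle}\langle CY\rangle .$$
If $X\perp^T_CY$, then by the definition and Lemma 1(2),
$$\langle CX\rangle\cap\langle CY\rangle=\langle C\rangle,\qquad\text{and}\qquad u_{\langle CY\rangle}=u_{\langle C\rangle}\ \text{ on }\langle CX\rangle.\tag{$*$}$$

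**Lemma 2.** *Over non-empty bases, $\perp^T$ satisfies* (Inv), (Mon) *and* (Tr). *The relation $\perp$ satisfies these and also* (Ex) *and* (St).

*Proof.* We may assume $C$ is closed. For $\perp^T$, (Inv) is clear, (Mon) follows from Lemma 1(2), and the first half of (Tr) follows from $(*)$. For the second half,
$$u_{\langle CB\rangle}(\langle CDA\rangle)=u_{\langle CB\rangle}u_{\langle CDB\rangle}(\langle CDA\rangle)\subseteq u_{\langle CB\rangle}(\langle CD\rangle)\subseteq C.$$
These three properties pass to $\perp$ because $\perp^M$ has them.

(St). Let $x\perp_Cy$, $v\in\langle Cx\rangle$, $w\in\langle Cy\rangle$ and $c=u_C(v)$. By $(*)$ and Lemma 1(1), $v\wedge w$ equals $v\wedge c$ if $w\ge c$, and $c\wedge w$ otherwise. So $\langle Cx\rangle\cup\langle Cy\rangle$ is closed, and its tree structure is determined by the two parts, which intersect in $C$. Its $L$-structure is determined by (St) in $M$.

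(Ex). By (Tr) and induction, it suffices to treat a point $x\notin C$ with $Cx$ closed, and a closed $B\supseteq C$. Put $c=u_C(x)$. The tree $Cx$ arises from $C$ by inserting a point immediately below $c$, or by attaching a new leaf at $c$. Perform the same operation on $B$. By (Ex) and (Fr) in $M$, together with (E), the resulting tree is realised over $B$ by a point $x'\equiv^M_Cx$ with $x'\perp^M_CB$. Then $x'\equiv_Cx$ and $u_B(x')=c$, so $x'\perp_CB$. ∎

The next lemma lets us treat $\perp^T$ and its reverse together.

**Lemma 3.** *Let $(R,\rho)$ be either $(\perp^T,u)$ or $(\text{the reverse of }\perp^T,\ \ell)$. Let $C$ be closed.*

1. *If $X\mathrel{R_C}Y$, then $\rho_{\langle CY\rangle}=\rho_C$ on $X$.*
2. *If $\rho_C(X)\cap\rho_C(Y)=\emptyset$, then $X\mathrel{R_C}Y$.*

*Proof.* (1) For $\rho=u$ this is $(*)$. For $\rho=\ell$, let $x\in X$ and $y\in\langle CY\rangle$ with $y\le x$. Then $c=u_{\langle CX\rangle}(y)$ lies in $C$ and satisfies $y\le c\le x$, as required.

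(2) The hypothesis is symmetric, so it suffices to prove $X\perp^T_CY$ for either $\rho$. Suppose $x\in\langle CX\rangle$ and $y=u_{\langle CY\rangle}(x)\notin C$. Then $x\notin C$. Lemma 1(2) gives $u_C(x)=u_C(y)$. By Lemma 1(1), the same elements of $C$ lie below $x$ and below $y$, so $\ell_C(x)=\ell_C(y)$. But $\rho_C(x)\in\rho_C(X)$ and $\rho_C(y)\in\rho_C(Y)$ by Lemma 1(3), a contradiction. ∎

## 4. Moving automorphisms

Let $R$ be $\perp^T$, $\perp$, or the reverse of either. Call $f\in G$ *$R$-moving* if for every closed $C$, every tuple $x$ can be moved over $C$ so that $x\mathrel{R_C}fx$. Equivalently, we can keep $x$ and conjugate $f$ over $C$ to achieve this. Conjugates of an $R$-moving element are $R$-moving. This is Li's notion of moving almost maximally.

**Lemma 4.** *If $\alpha$ fixes no interval pointwise, then some commutator $g=\alpha^{-1}h^{-1}\alpha h$ with $h\in G$ has no finite orbit on $\Omega$.*

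*Proof.* Build $h$ by back-and-forth through closed sets, one point at a time, starting from the empty map (or from $\infty\mapsto\infty$).

Suppose we must extend $h:C\to C'$ to a new point $a$ with $Ca$ closed. Let $b_0$ be a possible image. All points of a short enough interval $(s,b_0)$ have the same tree type over $C'$ as $b_0$. By the hypothesis and (O), this interval has a subinterval of points moved by $\alpha$. By (D), the subinterval contains infinitely many possible images. So in a forth step we can choose $b=ha$ with
$$\alpha b,\ \alpha^{-1}b\notin C'b.$$
Likewise, in a back step we choose $a=h^{-1}b$ with $\alpha a,\alpha^{-1}a\notin Ca$.

Suppose $O$ is a finite orbit of $g$. Since $h\alpha g=\alpha h$, the map $h$ sends $F=O\cup\alpha O$ onto $hO\cup\alpha hO$. Let $a$ be the point of $F$ that entered the domain last, and let $b=ha$. One of $\alpha^{\pm1}a$ lies in $F$, and one of $\alpha^{\pm1}b$ lies in $hF$. So the pair $(a,b)$ was added in neither a back step nor a forth step, which is absurd. ∎

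The next lemma is the heart of the proof. Each entry of a tuple can be pushed close to its anchor $c$, and its image is then close to the image of $c$. If there are no cycles, we can always deal with $c$ before its image, so the choices never conflict.

**Lemma 5.** *Let $g\in G$ have no finite orbit on $\Omega$, and let $R$ be $\perp^T$ or its reverse. Then $g$ or $g^{-1}$ is $R$-moving.*

*Proof.* Let $\rho$ be as in Lemma 3. First choose $f\in\{g,g^{-1}\}$.

- Suppose $\rho=\ell$. If $r$ is a point and $t<r\wedge g^{-1}r$, then $t$ and $gt$ are comparable and distinct, so $gt>t$ or $g^{-1}t>t$. As $\Omega$ is directed downwards, we can choose $f$ so that below every point there is a $t$ with $ft>t$.
- Suppose $\rho=u$ and $\Omega$ is branched. Each $t\in\Gamma$ is comparable with $gt\neq t$. So we can choose $f$ such that $ft<t$ for arbitrarily large $t\in\Gamma$.
- Otherwise take $f=g$.

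Fix a closed $C$ and a tuple $x$. As $f$ has no finite orbit, we can list the points of $C$ as $c_1,\dots,c_n$ so that
$$fc_i\notin\{c_1,\dots,c_i\}\quad\text{for all }i.$$
Put $c_0=-\infty$ if $\rho=\ell$, and $c_0=\infty$ if $\rho=u$. Split $x$ into possibly empty blocks $x_0,\dots,x_n$, where $x_i$ consists of the entries on which $\rho_C$ takes the value $c_i$. By induction on $i$, we move $x$ over $C$ so that
$$x_{\le i}\mathrel{R_C}f(Cx_{\le i}).\tag{$H_i$}$$
Then $(H_n)$ proves the lemma.

*The case $i=0$.* This is trivial if $x_0$ is empty. Otherwise choose $t$ and $s=ft$ as follows. If $\rho=\ell$, take $t<s<\min C$. If $\rho=u$, take $t\in\Gamma$ with $t>s>c\wedge\infty$ for all points $c$ of $C\cup fC$.

The points $s$, $t$ and $p_C(x_0)$ all lie on the ray between $C$ and $c_0$. Applying (E) over the closed set $Cst$, move $\langle Cx\rangle$ over $C$ so that $p_C(x_0)$ lies strictly between $s$ and $t$. Put $P=\langle Cx_0\rangle$ and $Q=\langle C\cup fP\rangle$. By Lemma 1(3), $p_C(P\setminus C)$ also lies strictly between $s$ and $t$.

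- If $\rho=\ell$, every element of $Q$ is $\ge s$, so every element of $u_P(Q)$ is $\ge s$. No element of $P\setminus C$ is $\ge s$. Hence $u_P(Q)\subseteq C$.
- If $\rho=u$, every element of $P\setminus C$ is $\ge s$, whereas $\infty$ is the only element of $Q$ that is $\ge s$. Hence $u_Q(P\setminus C)=\{\infty\}\subseteq C$.

In both cases $(H_0)$ holds.

*The inductive step.* Put $y=x_{<i}$, $z=x_i$ and $Q=\langle C\cup f(Cy)\rangle$. Then $(H_{i-1})$ says that $y\mathrel{R_C}Q$, and Lemma 3(2) gives $z\mathrel{R_C}y$. By (Ex), move $x$ over $Cy$ so that
$$z\mathrel{R_{Cy}}Q\cup f^{-1}Q .$$
By (Tr), $yz\mathrel{R_C}Q$ and $z\mathrel{R_C}f^{-1}Q$. Both $Q$ and $f^{-1}Q$ are closed and contain $C$, so Lemma 3(1) gives
$$\rho_Q(yz)\subseteq\{c_0,\dots,c_i\},\qquad \rho_Q(fz)=f\big(\rho_{f^{-1}Q}(z)\big)\subseteq\{fc_i\}.$$
These sets are disjoint, so $yz\mathrel{R_Q}fz$ by Lemma 3(2). Now (Tr) gives $(H_i)$. ∎

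**Lemma 6.** *Let $R$ be $\perp$ or its reverse, and let $R^T,R^M$ be $\perp^T,\perp^M$ with the same orientation. If $f$ is $R^T$-moving, then $f^hf$ is $R$-moving for some $h\in G$.*

*Proof.* Give $G$ the Polish topology of pointwise convergence. For closed $C$ and a tuple $x$, the set
$$U=\{h\in G: x'\mathrel{R_C}f^hfx'\text{ for some }x'\equiv_Cx\}$$
is open. There are countably many such sets. By Baire's theorem, it suffices to show that $U$ meets every coset $h_0G_B$ with $B\supseteq C$ closed.

Move $x$ over $C$ so that $x\mathrel{R_C}B$, and then over $B$ so that $x\mathrel{R^T_B}y$, where $y=fx$. Choose $h\in h_0G_B$ so that $y\mathrel{R^T_B}z$, where $z=f^hy$. Conjugating $f^h$ over $By$, arrange also that $x\mathrel{R_{By}}z$.

Then $x\mathrel{R^T_B}z$ by (Tr). By $(*)$, the set $\langle By\rangle$ meets each of $\langle Bx\rangle$ and $\langle Bz\rangle$ exactly in $B$. So (Fr) gives $\langle Bx\rangle\mathrel{R^M_B}\langle Bz\rangle$. Thus $x\mathrel{R_B}z$, and (Tr) gives $x\mathrel{R_C}z$. Hence $h\in U$. ∎

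## 5. Proof of (A)

Let $\alpha$ fix no interval pointwise. Lemmas 4–6 give $\sigma,\tau\in G$, each a product of four conjugates of $\alpha^{\pm1}$, such that $\tau$ is $\perp$-moving and $\sigma$ is moving for the reverse of $\perp$. The next lemma holds for any pair with these two moving properties.

**Lemma 7.** *Let $B\subseteq\Omega$ be finite and non-empty, and let $Z$ be a tuple containing $B\cup\tau^{-1}B$. There is a tuple $X\equiv Z$ with the following property. Whenever $Xx\equiv Zz$ and $z\perp_ZXx$, there are $h,k\in G_B$ such that $(\tau^k)^{-1}\sigma^h$ maps $Xx$ to $Zz$.*

*Proof.* Put $Y=\tau Z$. Every conjugation below is over a set containing $Y$ or $Z$, and hence containing $B$.

Conjugate $\sigma$ over $Y$ so that $X:=\sigma^{-1}Y$ satisfies $X\perp_YZ$. Now let $x,z$ be given.

*Adjusting $\sigma$.* Conjugate $\sigma$ over $XY$ so that $\sigma x\perp_{XY}x$, and then over $XYx$ so that $\sigma x\perp_{XYx}Z$. Put $y=\sigma x$. By (Tr), $y\perp_{XY}Z$, and hence $y\perp_YZ$.

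*Adjusting $\tau$.* Put $D=Y\cup\tau^{-1}Z$. Choose $z'\equiv_Zz$ with $z'\perp_ZD$, and move it over $ZD$ so that $z'\perp_{ZD}\tau z'$. Then
$$z'\perp_ZY\,\tau(z')\qquad\text{and}\qquad \tau z'\perp_YZ.$$
The first follows from (Tr), and the second by applying $\tau$ to $z'\perp_Z\tau^{-1}Z$.

Moreover $Y\tau(z')\equiv Zz\equiv Xx\equiv Yy$, so (St) gives $\tau z'\equiv_{YZ}y$. Conjugating $\tau$ over $YZ$ and moving $z'$ correspondingly, we may therefore assume that $\tau z'=y$ and $z'\perp_ZYy$. Next conjugate $\tau$ over $ZYy$ so that $z'=\tau^{-1}y$ also satisfies $z'\perp_{ZYy}Xx$. By (Tr), $z'\perp_ZXx$.

Now $\tau^{-1}\sigma$ maps $Xx$ to $Zz'$, and (St) gives $z'\equiv_{ZXx}z$. Conjugating $\sigma$ and $\tau$ simultaneously over $ZXx$ finishes the proof. ∎

**Lemma 8.** *If $U,V\subseteq G$ are non-empty and open, then some conjugate of $U$ meets $V$.*

*Proof.* We may take $U=vG_A$ and $V=wG_B$ with $A,B$ closed. Let $D=\langle A\cup vA\cup B\cup wB\rangle$. By (Ex) in $M$ and (D), there is a point $t<\min D$ with $t\perp^M_\emptyset D$. By (St) in $M$, the maps $v|_A$ and $w|_B$ remain isomorphisms when extended by $t\mapsto t$. So we may assume that $v$ and $w$ fix $t$.

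After conjugating $U$ by an element of $G_t$, we may assume by (Ex) that $A\cup vA\perp_tB\cup wB$. Then (St) gives an automorphism extending both $v|_A$ and $w|_B$. ∎

Define a continuous map $\varphi:G^4\to G$ by
$$\varphi(h_1,h_2,h_3,h_4)=(\sigma^{h_4})^{-1}\,\tau^{h_3}\,(\tau^{h_2})^{-1}\,\sigma^{h_1}.$$
Its image $S$ is invariant under conjugation and consists of products of 16 conjugates of $\alpha^{\pm1}$.

*The image of each basic open set $U=\prod_i h_iG_B$, with $B\ne\emptyset$, is somewhere dense.* Take one tuple $Z$ large enough for Lemma 7 to apply to both pairs $(\sigma^{h_1},\tau^{h_2})$ and $(\sigma^{h_4},\tau^{h_3})$. Let $X$ and $X'$ be the resulting tuples. Then $W=\{w\in G:wX=X'\}$ is non-empty and open.

Given $w\in W$ and a tuple $x$, put $x'=wx$. By (Ex), choose $z$ with
$$Zz\equiv Xx\equiv X'x'\qquad\text{and}\qquad z\perp_ZXxX'x'.$$
Lemma 7 lets us send both $Xx$ and $X'x'$ to $Zz$. Composing the first map with the inverse of the second gives an element of $\varphi(U)$ that agrees with $w$ on $x$. Thus $W\subseteq\overline{\varphi(U)}$.

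It follows that $S$ is not meagre. Indeed, if countably many closed sets cover $S$, then by Baire's theorem one of them contains some $\varphi(U)$, and so has non-empty interior.

We now use two standard facts.

- A continuous image of a Polish space in a Polish space has the Baire property [K, 21.6].
- Suppose a group acts by homeomorphisms on a Polish space, and any non-empty open set has a translate meeting any other. Then every invariant set with the Baire property is meagre or comeagre [K, 8.46].

By Lemma 8, these show that $S$ is comeagre. So for every $w\in G$, the comeagre sets $S$ and $wS^{-1}$ intersect. Hence $w\in SS$, which proves (A). ∎

## 6. Proof of (B)

Suppose $\alpha\ne1$ fixes an interval $I$ pointwise. We show that $M$ is unary.

Let $a$ be a point moved by $\alpha$, and let $x$ be a tuple not containing $a$. Choose $x'\equiv^M_ax$ with $x'\perp^M_a\alpha a$. Then $x'$ contains neither $a$ nor $\alpha a$, so by (D) we may take $x'$ inside $I$. By (Fr), $x'\perp^M_\emptyset\alpha a$. Applying $\alpha^{-1}$ gives $x'\perp^M_\emptyset a$, and therefore $x\perp^M_\emptyset a$.

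By (O) and (D), every $\operatorname{Aut}(M)$-orbit of points contains a point moved by $\alpha$. So $x\perp^M_\emptyset a$ holds for every point $a$ and every tuple $x$ not containing it. By (St), the type of $xa$ in $M$ is determined by the types of $x$ and $a$. By induction on the length of the tuple, $M$ is unary. ∎

## References

[BSWY] T. Bernert, R. Sullivan, J. Winkel, S. Yang, *Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers*, arXiv:2603.27890 (2026).

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

[KRR] I. Kaplan, B. Riahi, A. Rodríguez Fanlo, *Automorphisms of the Rado meet-tree*, J. Algebra 677 (2025), 13–60. Numbering follows the October 2023 version, arXiv:2310.07614.

[La] D. Lascar, *Les automorphismes d'un ensemble fortement minimal*, J. Symbolic Logic 57 (1992), 238–251.

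[Li1] Y. Li, *Automorphism groups of homogeneous structures with stationary weak independence relations*, arXiv:1911.08540.

[Li2] Y. Li, *Automorphism groups of linearly ordered homogeneous structures*, arXiv:2009.02475.

[MT] D. Macpherson, K. Tent, *Simplicity of some automorphism groups*, J. Algebra 342 (2011), 40–52.

[TZ] K. Tent, M. Ziegler, *On the isometry group of the Urysohn space*, J. London Math. Soc. (2) 87 (2013), 289–303.
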